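\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\CA{\mathcal A}
\def\CM{\mathcal M}
\def\fm{\mathfrak m}
\newcommand{\ab}{^{\mathrm{ab}}}

\begin{document}

\title{The density of satisfiable equations in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20P05; secondary 20F18, 20F70, 20E18.}
\keywords{nilpotent groups, equations, asymptotic density, free pro-$p$ groups, Demushkin groups}

\begin{abstract}
Let $G$ be a finitely generated nilpotent group and $SAT(G,k)$ the set of equations in $k\ge2$ variables that have a solution in $G$. Gilman, Myasnikov and Roman'kov bounded the upper and lower asymptotic densities of this set. We prove that the density $\rho(G,k)$ exists and give an exact formula for it, an Euler product with rational factors. For the Heisenberg group this is a quotient of zeta values, but in general the factors are not given by a rational function of $p$. We find the optimal lower bound in terms of the Hirsch length and the torsion, and, for $k\le d$, in terms of the number $d$ of generators. For the free nilpotent group of any rank $m$ and class $c$ we determine $\zeta(k)\rho(G,k)-1$ up to a factor depending only on $k$. There is a threshold at $k=m$: as $c\to\infty$, the density tends to $1/\zeta(k)$ if and only if $k<m$.
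\end{abstract}

\maketitle

\section{Introduction}

This paper determines the probability that a random equation in $k\geq 2$ variables over a finitely generated nilpotent group $G$ has a solution in $G$. We show that this probability exists as a limit, express it through finite $p$-quotients of $G$, and describe how it depends on the rank and the class.

The problem was posed by Gilman, Myasnikov and Roman'kov \cite{GMR}. They solved it for free abelian groups, showed that satisfiable equations in one variable over an infinite nilpotent group are negligible, and proved the estimates (\ref{eq:GMR}) below. Related questions were studied for free groups in \cite{GMR2}, for surface groups in \cite{ACV}, and for systems over free abelian groups in \cite{Men}. To our knowledge, the estimates of \cite{GMR} have not been improved, and the density has not been computed for any infinite non-abelian nilpotent group.

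Satisfiability of a single equation in a nilpotent group can be undecidable \cite{Rep}. Equations in which some variable has a non-zero exponent sum behave better. If the exponent sums are coprime, there is a solution by Shmelkin's theorem \cite{Shm}. In general Roman'kov \cite{Rom}, strengthening a theorem of A.~G.~Makanin, reduced their satisfiability to a finite quotient. We start from a uniform version of this reduction. The passage from finite quotients to a product of local densities follows a familiar pattern in number theory, see \cite{PS}. Most of our work lies in evaluating the local densities.

\subsection{Asymptotic densities}

Given a size function on a set $T$ with finite balls $B_r$, put $\rho_r(A)=|A\cap B_r|/|B_r|$ for $A\subseteq T$. The {\em asymptotic density} $\rho(A)$ is the limit of $\rho_r(A)$, if there is one.

We allow two kinds of size function on a finitely generated nilpotent group. A {\em base} is a generating tuple $(f_1,\dots,f_n)$ for which the subgroups $\langle f_i,\dots,f_n\rangle$ form a subnormal series. If $\omega_i$ is the order of its $i$-th factor, each element is uniquely $f_1^{\alpha_1}\cdots f_n^{\alpha_n}$, where $\alpha_i\in\Z$, and $0\le\alpha_i<\omega_i$ for finite $\omega_i$. The first size function, used in \cite{GMR}, is the {\em norm} $\max|\alpha_i|$. The second is the word length in a finite generating set.

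\subsection{Random equations over groups}

Throughout, $k\ge2$, $X=\{x_1,\dots,x_k\}$, and $G$ is a finitely generated nilpotent group of class $c$. For a group $H$ we write $H_i$ for the terms of the lower central series, $H\ab$ for $H/H_2$, and $H^\gamma$ for the subgroup generated by the $\gamma$-th powers. In pro-$p$ groups all subgroups are closed. Commutators are $[x,y]=x^{-1}y^{-1}xy$ in groups and $[x,y]=xy-yx$ in algebras. The free nilpotent group of rank $m$ and class $n$ is $N_{m,n}$, its Hirsch length is $h_n(m)$, and $h_0(m)=0$.

As in \cite{GMR}, the space of equations $G_X$ is the largest quotient of $G*F(X)$ of class $c$. An element $u\in G_X$ is {\em satisfiable} if $u(g)=1$ for some tuple $g=(g_1,\dots,g_k)$ in $G$. Such elements form the set $SAT(G,k)$. The {\em exponent} $\exp(u)$ is the greatest common divisor of the exponent sums $\gamma_1,\dots,\gamma_k$ of the variables in $u$.

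\subsection{Survey of results}

Let $h$ be the Hirsch length of $G$, $m$ the torsion-free rank of $G\ab$, and $t(G)$ the product of the orders of the torsion subgroups of the groups $G_i/G_{i+1}$. The main theorem of \cite{GMR} says that, for infinite $G$,
\begin{equation}\label{eq:GMR}
\frac{1}{t(G)}\frac{\zeta(k+h)}{\zeta(k)}\le\varliminf\rho_r(SAT(G,k))\le\varlimsup\rho_r(SAT(G,k))\le\frac{\zeta(k+m)}{\zeta(k)}.
\end{equation}

In Section~\ref{sec:general} we prove (Theorem~\ref{th:density}) that $\rho(G,k)=\rho(SAT(G,k))$ exists, is the same for all norms and word lengths, and equals
$$
\rho(G,k)=\frac1{\zeta(k)}\sum_{\gamma=1}^\infty\frac{\theta_G(\gamma)}{\gamma^k\,|G:G^\gamma G_2|}.
$$
Here $\theta_G$ is a multiplicative function whose values are explicit proportions in finite groups. This yields the optimal lower bound in terms of $h$ and $t(G)$ (Corollary~\ref{co:bounds}). For the Heisenberg group it gives
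$$
\rho(N_{2,2},k)=\frac{\zeta(k+2)\,\zeta(K+1)}{\zeta(k)\,\zeta(K)},\qquad K=\binom{k+2}2 .
$$
Already in class two, however, the Euler factors can depend on the number of points of an elliptic curve (Proposition~\ref{pr:elliptic}).

In Section~\ref{sec:prop} we obtain bounds that involve neither the class, nor the Hirsch length, nor the torsion (Theorem~\ref{th:many}). If $G$ has $d\ge2$ generators and $k\ge d$, then
$$
0\le\rho(G\ab,k)-\rho(G,k)\le 2^{\,3-k-\binom{k-d+1}2}.
$$
For $k=d$ we compute the infimum of $\rho(G,k)$ over all $d$-generator nilpotent groups, which equals $\lim_{c\to\infty}\rho(N_{d,c},d)$. For $d=2$ it is about $0.625$, while (\ref{eq:GMR}) only places it between $0.607$ and $0.658$.

In Section~\ref{sec:free} we treat $N_{m,c}$ for all $m,c\geq2$. Equations of exponent $1$ contribute $1/\zeta(k)$ to the density, so the quantity of interest is $\zeta(k)\rho(N_{m,c},k)-1$. The estimates (\ref{eq:GMR}) allow it any order of magnitude from $2^{-k-h_c(m)}$ to $2^{-k-m}$. Put
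\begin{equation}\label{eq:E}
\begin{gathered}
E=h_c(m)-(k-1)\sum_{n<c}h_n(m),\qquad \Delta_n(j)=jh_n(j)-h_{n+1}(j),\\
s=\max\Bigl\{1,\,k-\tbinom{m-k}2\Bigr\},\qquad E^*=E+\Delta_{c-1}(k)+\Delta_{c-2}(s),
\end{gathered}
\end{equation}
the second line being used only for $k<m$. Theorem~\ref{th:free} states that, up to factors depending only on $k$,
$$
\zeta(k)\rho(N_{m,c},k)-1\asymp
\begin{cases}2^{-k-m}&\text{if }k\ge m,\\ 2^{-E^*}&\text{if }k<m.\end{cases}
$$
Here $E^*\sim\frac{m-k}{m-1}h_c(m)$ as $c\to\infty$. In particular, for $k<d$ the optimal lower bound for $d$-generator groups is $1/\zeta(k)$. For $k>d$ we have the estimates above, but no closed formula for the optimal bound.

\section{Equations in finitely generated nilpotent groups}\label{sec:general}

In this section we prove that the density exists and derive a formula for it.

\subsection{Preliminaries}

For a group $H$ and $\gamma\ge1$ define $\lambda_n=\lambda_n(H,\gamma)$ by $\lambda_1=H$ and $\lambda_{n+1}=\lambda_n^\gamma[\lambda_n,H]$. The group $G(\gamma)=G/\lambda_{c+1}(G,\gamma)$ is finite. The following is the form of the theorem of \cite{Rom} that we need.

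\begin{lemma}\label{le:finite}
An equation of exponent $\gamma\ge1$ is satisfiable in $G$ if and only if it is satisfiable in $G(\gamma)$.
\end{lemma}

\begin{proof}
Put $M_{i,0}=G_i$ and $M_{i,j+1}=M_{i,j}^\gamma M_{i+1,j}$. Induction on $j$ gives
$$[M_{i,j},G]\le M_{i+1,j}\le M_{i,j},$$
because $[t^\gamma,g]\equiv[t,g]^\gamma$ modulo $M_{i+2,j}$ for $t\in M_{i,j}$ and $g\in G$. Hence $\lambda_{j+1}\le M_{1,j}$.

Write $\gamma=\sum\xi_l\gamma_l$ and suppose $u(g)\in M_{i,j+1}$. Modulo $M_{i+1,j}$ the group $M_{i,j}$ is central. So $u(g)\equiv t^\gamma$ for some $t\in M_{i,j}$, and replacing each $g_l$ by $g_lt^{-\xi_l}$ gives $u(g)\in M_{i+1,j}$. Starting from $u(g)\in M_{1,c}$, we reach $M_{c+1,0}=1$ in $c$ steps. The converse is clear.
\end{proof}

Let $P$ be a finitely generated pro-$p$ group, written as a quotient of the free pro-$p$ group $F$ on $a_1,\dots,a_m$. Let $F_X$ be the free pro-$p$ group on $x_1,\dots,x_k,a_1,\dots,a_m$. Its elements are equations over $P$, and we choose them by Haar measure. We write $\exp(w)=p^n$ if the exponent sums $\gamma_i\in\Z_p$ of the variables generate $p^n\Z_p$. Lemma~\ref{le:finite} and its proof apply to $P$ when $P$ has class at most $c$.

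Let $\sigma(P)$ be the probability that $w\in F_X$ is satisfiable in $P$. Let $\theta(P,p^n)$ be the probability that $x_1^{p^n}v$ is satisfiable in $P$, where $v$ is random in $[F_X,F_X]$. The function defined by $w$ on $k$-tuples in $P$ is Haar distributed in the compact group $W(P)$ generated by the constant functions and the projections. So these numbers do not depend on $F$. They do not decrease on passing to a quotient of $P$. By compactness, they are the limits of their values on $P/K_i$ for any chain of normal subgroups $K_i$ decreasing to $1$. In particular $\theta(P,1)=1$.

\begin{lemma}\label{le:local}
Suppose that a coset of $[F_X,F_X]$ has exponent $p^n$ and is satisfiable in $P\ab$. Then the proportion of its elements that are satisfiable in $P$ is $\theta(P,p^n)$. Consequently,
\begin{equation}\label{eq:local}
\sigma(P)=(1-p^{-k})\sum_{n\ge0}\frac{\theta(P,p^n)}{p^{nk}\,|P:P^{p^n}P_2|}.
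\end{equation}
\end{lemma}

\begin{proof}
An automorphism of the free pro-$p$ group on $X$ brings the exponent sums to $(p^n,0,\dots,0)$. A substitution $x_1\mapsto gx_1$ and multiplication by an element of $\ker(F\to P)$ then carry the coset to $x_1^{p^n}[F_X,F_X]$. These operations preserve measure and satisfiability. Finally, $\exp(w)=p^n$ has probability $(1-p^{-k})p^{-nk}$, and given this, $w$ is satisfiable in $P\ab$ with probability $|P:P^{p^n}P_2|^{-1}$.
\end{proof}

Let $\widehat G_p$ be the pro-$p$ completion of $G$, and let $\theta_G$ be the multiplicative function with $\theta_G(p^n)=\theta(\widehat G_p,p^n)$. By Lemma~\ref{le:finite}, $\theta_G(p^n)$ is the proportion of elements $v$ in the commutator subgroup of the finite group $W(G(p^n))$ for which $x_1^{p^n}v$ takes the value $1$.

\subsection{Existence of the density}

\begin{lemma}\label{le:balls}
For any norm or word length on $G_X$ the following holds.
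\begin{enumerate}
\item[1)] The balls become equidistributed in every finite quotient of $G_X$.
\item[2)] There is $C$ such that $\varlimsup\rho_r\{u\mid\exp(u)=0\text{ or }\exp(u)>q\}\le C/q$ for all $q\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first a norm, and let $Q_{(i)}$ be the image of $\langle f_i,\dots,f_n\rangle$ in a finite quotient. The coordinates $\alpha_i$ are independent, and in the limit $f_i^{\alpha_i}$ is uniform in $Q_{(i)}/Q_{(i+1)}$. Downward induction on $i$ gives 1). For a word length, Pansu's theorem \cite{Pan} says that $|B_r|/r^D$ has a finite positive limit for some $D$. So $|B_{r+1}|/|B_r|\to1$, the balls are asymptotically invariant under translation, and 1) follows.

In both cases there is $C_1$ such that the vector $(\gamma_1,\dots,\gamma_k)$ has entries at most $C_1r$ in absolute value on $B_r$, and takes each value with frequency at most $C_1r^{-k}$. This is clear for a norm. For a word length, the translates of a fibre by the elements $x_1^{j_1}\cdots x_k^{j_k}$, $0\le j_i<r$, are disjoint and lie in a ball of radius $O(r)$, which has $O(|B_r|)$ elements. At most $(3C_1r/\gamma)^k$ of the non-zero values are divisible by $\gamma$. Summing over $\gamma>q$ gives 2).
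\end{proof}

\begin{theorem}\label{th:density}
Let $G$ be a finitely generated nilpotent group and $k\ge2$. For any norm or word length on $G_X$ the density of $SAT(G,k)$ exists and equals
\begin{equation}\label{eq:density}
\rho(G,k)=\prod_p\sigma(\widehat G_p)=\frac1{\zeta(k)}\sum_{\gamma=1}^\infty\frac{\theta_G(\gamma)}{\gamma^k\,|G:G^\gamma G_2|}.
\end{equation}
Each factor $\sigma(\widehat G_p)$ is a rational number.
\end{theorem}

\begin{proof}
Let $\mathcal S_q\supseteq SAT(G,k)$ be the set of equations satisfiable in $Q=G(q!)$. By Lemma~\ref{le:finite}, the two sets contain the same equations of exponents $1,\dots,q$. Membership in $\mathcal S_q$ depends only on the image in the finite quotient $W(Q)$ of $G_X$. If $Q^{(p)}$ are the Sylow subgroups of $Q$, then $W(Q)$ is a subdirect product of the $p$-groups $W(Q^{(p)})$, and hence is their direct product. Lemma~\ref{le:balls} gives $\rho(\mathcal S_q)=\prod_p\sigma(Q^{(p)})$ and
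$$
\rho(\mathcal S_q)-C/q\le\varliminf\rho_r(SAT(G,k))\le\varlimsup\rho_r(SAT(G,k))\le\rho(\mathcal S_q).
$$
Every finite quotient of $G$ is a quotient of $G(q!)$ for large $q$. So $\sigma(Q^{(p)})$ decreases to $\sigma(\widehat G_p)$, and $\rho(\mathcal S_q)$ decreases to $\prod_p\sigma(\widehat G_p)$. This proves the first equality. The second follows from (\ref{eq:local}).

Write $G=N_{m,c}/K$. The pro-$p$ completions of $N_{m,c}$ and $N_{k+m,c}$ are obtained by letting the Malcev coordinates range over $\Z_p$. Haar measure is the coordinate measure, and products and powers are given by polynomials \cite{Hall}. If $(b_1,\dots,b_l)$ is a base of $K$, the closure of $K$ consists of the products $b_1^{\alpha_1}\cdots b_l^{\alpha_l}$ with $\alpha_i\in\Z_p$. So the satisfiable equations form a projection of the set of $\Z_p$-solutions of the polynomial system $w(g)=b_1^{\alpha_1}\cdots b_l^{\alpha_l}$. Such a projection has rational measure by Denef's theorem \cite{Den}.
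\end{proof}

\begin{corollary}\label{co:bounds}
If $Z_1,\dots,Z_l$ are the factors of a central series of $G$, then
$$\rho(Z_1\times\dots\times Z_l,k)\le\rho(G,k)\le\rho(G\ab,k).$$
In particular, if $t_p$ is the $p$-part of $t(G)$, then
$$
\rho(G,k)\ge\frac1{\zeta(k)}\prod_p\Bigl(1+\frac1{t_p(p^{k+h}-1)}\Bigr),
$$
and equality occurs for every value of $h$ and $t(G)$. If $G$ is torsion-free, then $\rho(G,k)\ge\zeta(k+h)/\zeta(k)$ whatever the value of $t(G)$.
\end{corollary}

\begin{proof}
We have $\theta_G\le1$, with equality for abelian $G$. This gives the upper bound. Let $Z$ be central in a pro-$p$ group $P$, and suppose that $\exp(w)=p^n$ and $w(g)\in Z$. For $z\in Z$ the equation $wz$ is satisfiable whenever $w(g)z\in Z^{p^n}$. Averaging over $z$, we see that passing from $P/Z$ to $P$ divides the probability of satisfiability, given the exponent $p^n$, by at most $|Z:Z^{p^n}|$. Induction gives the lower bound.

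For the lower central series $\prod_i|Z_i:Z_i^{p^n}|\le t_pp^{nh}$. Equality holds for all $n\ge1$ if $G$ is the product of $\Z^h$ and a finite abelian group of squarefree exponent. A torsion-free $G$ has a central series with infinite cyclic factors.
\end{proof}

\subsection{Groups of class two}

Let $G$ have class two, with $G\ab\simeq\Z^m$, and put $P=\widehat G_p$. Every solution of $x_1^{p^n}v=1$ has $x_1\in P_2$. So, in additive notation, $\theta_G(p^n)$ is the probability that
\begin{equation}\label{eq:class2}
\sum_{2\le i<j\le k}c_{ij}[t_i,t_j]+\sum_{i=2}^k[t_i,y_i]\equiv z\pmod{p^nP_2}
\end{equation}
has a solution $t_i\in P\ab$, for independent random $c_{ij}\in\Z_p$, $y_i\in P\ab$, $z\in P_2$.

\begin{proposition}\label{pr:class2}
Let $m\geq2$, $K=\binom{k+2}2$ and $J=\binom m2+3$. Then
$$
\rho(N_{2,2},k)=\frac{\zeta(k+2)\zeta(K+1)}{\zeta(k)\zeta(K)},\qquad
\rho(N_{m,2},2)=\frac{\zeta(J)\zeta(J+2m-1)}{\zeta(2)\zeta(J+m)}.
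$$
\end{proposition}

\begin{proof}
Let $\nu$ be the least valuation among the $c_{ij}$ and the coordinates of the $y_i$. There are $N=\binom{k-1}2+m(k-1)$ of these numbers.

For $m=2$ the left side of (\ref{eq:class2}) has image $p^\nu P_2$. Indeed, if a coordinate of $y_i$ has valuation $\nu$, vary $t_i$ and keep the other unknowns zero. Otherwise take $c_{ij}$ of valuation $\nu$, put $t_j=a_2$, and vary $t_i$. For $k=2$ the image is $p^\nu$ times a direct summand of $P_2$ of rank $m-1$. Thus $\theta_G(p^n)$ is the mean of $p^{-an-b\min(n,\nu)}$, where $(a,b)=(0,1)$ in the first case and $(a,b)=(\binom{m-1}2,m-1)$ in the second. Since $\nu\ge i$ has probability $p^{-Ni}$, the sum in (\ref{eq:local}), with $x=p^{-k-m-a}$, equals
$$
\sum_{n\ge0}x^n\Bigl(1-(p^b-1)\sum_{i=1}^np^{-(N+b)i}\Bigr)=\frac{1-xp^{-N}}{(1-x)(1-xp^{-N-b})}.
$$
Now multiply over all $p$.
\end{proof}

The next example is the group that du Sautoy \cite{dS} used to show that local subgroup zeta functions need not be uniform in $p$.

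\begin{proposition}\label{pr:elliptic}
Let $k=2$. There is a torsion-free group $G$ of class two such that no rational function of $p$ agrees with $\sigma(\widehat G_p)$ for all large $p$.
\end{proposition}

\begin{proof}
Let $G$ be generated by $a_i,b_i$ and central elements $z_i$ $(1\le i\le3)$, with $[a_i,a_j]=[b_i,b_j]=1$ and, additively,
$$
([a_i,b_j])=\begin{pmatrix}z_3&z_1&z_2\\z_1&z_3&0\\z_2&0&z_1\end{pmatrix}.
$$
The determinant defines the projective cubic $\mathcal C\colon z_2^2z_3=z_1z_3^2-z_1^3$. It is smooth for odd $p$, so the matrix has rank $2$ at each of its points. For $0\ne y\in\F_p^6$, the functionals annihilating the image of $t\mapsto[t,y]$ form a projective subspace of $\mathcal C$, which is empty or a point. Each point of $\mathcal C(\F_p)$ arises from $p^2-1$ vectors $y$. By (\ref{eq:class2}),
$$
\theta_G(p)=1-p^{-6}(1-p^{-3})-p^{-6}(1-p^{-1})(p^2-1)|\mathcal C(\F_p)|.
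$$
Hence $\sigma(\widehat G_p)/(1-p^{-2})=1+p^{-8}-p^{-12}(|\mathcal C(\F_p)|-1+o(1))$. If this were a rational function of $p$, the integer $|\mathcal C(\F_p)|-p-1=O(\sqrt p)$ would be eventually constant. But it is classical that, for odd $p$, it vanishes exactly when $p\equiv3\pmod4$.
\end{proof}

\section{Equations in free pro-$p$ groups}\label{sec:prop}

From now on $F$ is the free pro-$p$ group on $a_1,\dots,a_m$, where $m\ge2$, and $\lambda_n=\lambda_n(F,p)$. In this section we study $\theta(F,p^n)$ for $k\ge m$.

\subsection{Preliminaries}

The Magnus map $a_i\mapsto1+A_i$ identifies the completed group algebra of $F$ with $R=\Z_p\langle\!\langle A_1,\dots,A_m\rangle\!\rangle$. Let $\fm=(p,A_1,\dots,A_m)$. The associated graded algebra is $\CA=\F_p[\pi]\langle A_1,\dots,A_m\rangle$, where $\pi$ is the class of $p$. We use the following classical facts \cite{Koch,Laz}, see also \cite{Efr}:
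$$\lambda_n=F\cap(1+\fm^n),\qquad L_n=\lambda_n/\lambda_{n+1}\ \text{ has dimension }h_n(m)\text{ over }\F_p.$$
We identify the class $\bar t\in L_n$ of $t\in\lambda_n$ with the class of $t-1$ in $\CA$. Commutators become brackets. For $n\ge2$ the $p$-th power becomes multiplication by $\pi$, so $L_{n+1}=\pi L_n+[L_n,L_1]$.

Witt's formula gives $h_n(m)=\frac{m^{n+1}}{(m-1)n}(1+O(1/n))$ uniformly in $m\ge2$. So for $k\le m$ the number $E$ from (\ref{eq:E}) satisfies
\begin{equation}\label{eq:Witt}
E=\Bigl(\frac{m-k}{m-1}+O(1/c)\Bigr)h_c(m)
\end{equation}
with an absolute constant.

The abelianized normal closure of $X$ in $F_X$ is a free right $R$-module on $x_1,\dots,x_k$, with $F$ acting by conjugation. For $w\in F_X$ and a tuple $g$ in $F$, write the image of $w(g)^{-1}w(g_1x_1,\dots,g_kx_k)$ in this module as $\sum x_i\cdot D_i$. The elements $D_i=D_i(w,g)$ are Fox derivatives, and the constant term of $D_i$ is $\gamma_i$. For fixed $g$ and random $w$, the elements $w(g)\in F$ and $D_1,\dots,D_k\in R$ are independent and Haar distributed. If all $t_i\in\lambda_n$, substitution gives
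\begin{equation}\label{eq:linear}
w(g)^{-1}w(gt)=\sum_i t_i\cdot D_i\quad\text{in the $R$-module }\lambda_n/\lambda_{2n}.
\end{equation}

Call $w$ {\em singular} if $p$ divides all $\gamma_i$. Then $D_i\in\fm$, and its class in $\fm/\fm^2$ is $\kappa_i\pi+y_i$ with $\kappa_i\in\F_p$ and $y_i\in L_1$. The element (\ref{eq:linear}) lies in $\lambda_{n+1}$, and for $n\ge2$ its class in $L_{n+1}$ is
$$
\delta(\bar t)=\sum_i\bigl(\kappa_i\pi\bar t_i+[\bar t_i,y_i]\bigr).
$$
We write $\delta_n\colon L_n^k\to L_{n+1}$ when the degree matters. For singular $w$ the condition $w(g)\in\lambda_{c+1}$ depends only on $g$ modulo $\lambda_c$. Let $\nu_c(w)$ be the number of classes that satisfy it. Then
\begin{equation}\label{eq:moment}
\int_{w\text{ singular}}\nu_c(w)\,dw=p^{-k}\frac{|F:\lambda_c|^k}{|F:\lambda_{c+1}|}=p^{-k-E}.
\end{equation}

\begin{lemma}\label{le:dependent}
Let $w$ be singular, $c\ge4$ and $w(g)\in\lambda_{c+1}$. If $y_1,\dots,y_k$ are linearly dependent, then $\nu_c(w)\ge p^{h_{c-2}(m)}$.
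\end{lemma}

\begin{proof}
Put $n=c-1$, so that $\nu_c(w)\ge|\ker\delta_n|$. After renumbering, the image of $\delta_n$ lies in $\pi L_n+\sum_{i<k}[L_n,y_i]$. Since $[\pi L_{n-1},y_i]\subseteq\pi L_n$, its dimension is at most $h_n(m)+(k-1)(h_n(m)-h_{n-1}(m))$. Hence $\dim\ker\delta_n\ge(k-1)h_{n-1}(m)$.
\end{proof}

For $w\in\lambda_2(F_X,p)$, the quadratic coefficients of the Magnus expansion of $w$, taken modulo $p$, form the matrix of a skew-symmetric form $\beta_w$ on $V=\operatorname{Hom}(F_X,\F_p)$. The form does not depend on the basis of $F_X$. Up to sign, it is the cup product form of the group with the single relator $w$. On each coset of $[F_X,F_X]$ the diagonal is constant, and the entries above it are independent and uniform. For the basis $g_i^{-1}x_i,a_j$ of $F_X$ the matrix is
\begin{equation}\label{eq:Gram}
\begin{pmatrix}B&Y\\-Y^T&\beta_{w(g)}\end{pmatrix},
\end{equation}
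where $B$ is some $k\times k$ matrix and $Y$ has rows $y_1,\dots,y_k$.

Let $S\le V$ be the annihilator of $a_1,\dots,a_m$, and $U_g$ the annihilator of the elements $g_i^{-1}x_i$. The spaces $U_g$ are exactly the complements of $S$, and $\beta_{w(g)}$ is the restriction of $\beta_w$ to $U_g$.

\begin{lemma}\label{le:Lagrangian}
If a subspace $S'$ of a symplectic space $W$ has $\dim S'\ge\frac12\dim W$, then $\Lambda+S'=W$ for some Lagrangian subspace $\Lambda$.
\end{lemma}

\begin{proof}
Choose a symplectic basis $e_i,f_i$ $(i\le n)$ such that $S'^\perp$ is spanned by $e_1,\dots,e_{a+b}$ and $f_1,\dots,f_a$. Then $2a+b\le n$. The vectors $e_i+e_{a+b+i}$ and $f_i-f_{a+b+i}$ for $i\le a$, $f_i$ for $a<i\le a+b$, and $e_i$ for $i>2a+b$ span a Lagrangian $\Lambda$ with $\Lambda\cap S'^\perp=0$.
\end{proof}

\subsection{More variables than generators}

\begin{proposition}\label{pr:more}
If $k>m$, then $\theta(F,p^n)\ge\max\{\frac25,\,1-4p^{-\binom{k-m+1}2}\}$.
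\end{proposition}

\begin{proof}
Put $x_1=1$. The equation becomes $v=1$, with $v$ random in the commutator subgroup of the free pro-$p$ group on the other $k+m-1$ letters. We use the notation above for this smaller group. The form $\beta_v$ is a uniformly random alternating form. Its restriction to a fixed subspace of dimension $2m$ is non-degenerate with probability $\prod_{i=1}^m(1-p^{1-2i})>2/5$. If its rank is less than $2m$, its radical contains a subspace of dimension $e=k-m+1$. There are fewer than $4p^{e(2m-2)}$ such subspaces, and each lies in the radical with probability $p^{-e(2m-2)-\binom e2}$. So it suffices to solve $v=1$ when the rank is at least $2m$.

A vector space is not a union of two proper subspaces. So we can build, one vector at a time, a complement of $S$ that meets the radical trivially. Extend it to a complement $W$ of the radical. Lemma~\ref{le:Lagrangian}, applied to $S\cap W$, gives a totally isotropic complement $U_g\le W$ of $S$. By (\ref{eq:Gram}), $v(g)\in F_2^pF_3$ and the $y_i$ span $L_1$.

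The $D_i$ have zero constant terms, and their linear parts $\tilde y_i\in\Z_p^m=F\ab$ reduce to the $y_i$. In $F_2/F_3=\bigwedge^2\Z_p^m$ we have
$$v(gt)=v(g)+\sum t_i\wedge\tilde y_i+\sum c_{ij}\,t_i\wedge t_j$$
for some $c_{ij}\in\Z_p$. The constant term is divisible by $p$ and the linear part is onto. Hensel's lemma gives a zero with $t\equiv0\pmod p$. So we may assume $v(g)\in F_3$, with the same $y_i$.

If $v(g)\in F_{j+1}$ with $j\ge2$, then $v(gt)\equiv v(g)\prod[t_i,\tilde y_i]$ modulo $F_{j+2}$ for $t_i\in F_j$. The $\tilde y_i$ generate $F\ab$, so we can arrange $v(gt)\in F_{j+2}$. These corrections converge to a solution.
\end{proof}

\subsection{As many variables as generators}

Put
$$
\vartheta_p=(1-p^{-m})\prod_{i=1}^{m-1}(1-p^{1-2i}),\qquad
\eta=\frac1{2^{2m-1}-1}\Bigl(1+\frac{2(2^{m-1}-1)^2}{1-2^{3-2m}}\Bigr).
$$

\begin{proposition}\label{pr:critical}
Let $k=m$. Then $\theta(F,p^n)=\vartheta_p$ if $p^n>2$, and $\theta(F,2)=\eta\vartheta_2$. All these numbers exceed $1/5$.
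\end{proposition}

The proof describes free quotients of Demushkin groups by isotropic subspaces. Such quotients were studied by Sonn \cite{Sonn} and Wingberg \cite{Win}, and for $p^n>2$ Step~3 below is close to the results of \cite[Section 2]{Win}.

\begin{proof}
Fix $n\geq1$. Choose $w$ at random among the elements whose image in $F_X\ab=\Z_p^{2m}$ is $p^n$ times a primitive vector. This distribution is invariant under $\operatorname{Aut}F_X$. Such a $w$ is satisfiable in $F\ab$ exactly when $\exp(w)=p^n$, which has probability $1/(1+p^{-m})$. By Lemma~\ref{le:local}, it is satisfiable in $F$ with probability $\theta(F,p^n)/(1+p^{-m})$. We compute this probability in another way.

\smallskip
{\em Step 1. Degenerate forms.} If $\beta_w$ is degenerate and $w(g)=1$, the $y_i$ are dependent by (\ref{eq:Gram}). By (\ref{eq:moment}) and Lemma~\ref{le:dependent}, such $w$ have Haar measure at most $p^{-E-h_{c-2}(m)}$ for every $c\ge4$. This tends to $0$ by (\ref{eq:Witt}).

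The form is non-degenerate with probability $\prod_{i=1}^m(1-p^{1-2i})$, as for alternating forms. Indeed, in a basis adapted to the image of $w$ in $F_X\ab$ only the first diagonal entry can be non-zero, and its cofactor is an alternating determinant of odd order. From now on we condition on non-degeneracy. Then $w$ is the relator of a Demushkin group.

\smallskip
{\em Step 2. The character of $w$.} Fix a basis $e_1,\dots,e_{2m}$ of $F_X$. A character $\chi\colon F_X\to1+p\Z_p$ is given by the vector $T=(\chi(e_i)-1)\in(p\Z_p)^{2m}$. Let $d_\chi\colon F_X\to\Z_p^{2m}$ be the continuous crossed homomorphism, $d_\chi(uv)=d_\chi(u)+\chi(u)d_\chi(v)$, that sends the $e_i$ to the standard basis. The Magnus expansion shows that $d_\chi(w)$ is a power series in $T$ over $\Z_p$, with constant term divisible by $p$ and linear part $T\beta_w$ modulo $p$. Hence
\begin{equation}\label{eq:isometry}
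T\equiv T'\!\!\pmod{p^l}\quad\Longrightarrow\quad d_\chi(w)-d_{\chi'}(w)\equiv(T-T')\beta_w\!\!\pmod{p^{l+1}}.
\end{equation}
By Hensel's lemma exactly one character $\chi_w$ has $d_\chi(w)=0$. This condition says that all crossed homomorphisms to $\Z_p$ vanish on $w$, so it is independent of the basis. In particular $\chi_w(w)=1$, and $\chi_w$ is the canonical character of \cite[Theorem 4]{Lab}.

Let $C\le V$ be the annihilator of $\ker\chi_w$. Its dimension $j$ is the number of generators of the image of $\chi_w$. The classification of Demushkin, Serre and Labute \cite[Theorems 1 and 3]{Lab} gives a basis in which
\begin{equation}\label{eq:normal}
w=\prod_{i=1}^m e_{2i-1}^{q_i}[e_{2i-1},e_{2i}],\qquad q_i=0\text{ for }i>j.
\end{equation}
If $p^n>2$, then $j=1$ and $q_1=p^n$. If $p^n=2$, then $j\in\{1,2\}$, $q_1\equiv2$ and $q_2\equiv0\pmod4$. One checks directly that $\chi_w(e_{2i-1})=1$ and $\chi_w(e_{2i})=(1-q_i)^{-1}$. So $C$ is spanned by the dual vectors $e_{2i}^*$ with $i\le j$, and $C^\perp/C$ is the standard symplectic space on $e_{2j+1}^*,\dots,e_{2m}^*$.

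\smallskip
{\em Step 3. The equation $w$ is satisfiable if and only if}
\begin{equation}\label{eq:transversal}
C\cap S=0\quad\text{and}\quad C^\perp+S=V.
\end{equation}
Suppose $w(g)=1$, and use the basis $g_i^{-1}x_i,a_l$. If $\chi$ is trivial on the first $m$ basis elements, the last $m$ coordinates of $d_\chi(w)$ vanish. The first $m$ coordinates have a common zero among these $\chi$ by Hensel's lemma, since $Y$ is invertible. This zero is $\chi_w$. So $C\le U_g\le C^\perp$, which gives (\ref{eq:transversal}).

Conversely, under (\ref{eq:transversal}) the image of $S\cap C^\perp$ in $C^\perp/C$ has dimension $m-j$. By Lemma~\ref{le:Lagrangian} it has a Lagrangian complement $U/C$, and then $U\cap S=0$. The automorphisms of the free group on $e_{2j+1},\dots,e_{2m}$ that fix $\prod_{i>j}[e_{2i-1},e_{2i}]$ induce the whole symplectic group over $\Z$, and hence over $\F_p$ \cite[Chapter 6]{FM}. So we may assume that $U$ is spanned by $e_2^*,e_4^*,\dots,e_{2m}^*$ in (\ref{eq:normal}). Killing $e_1,e_3,\dots,e_{2m-1}$ maps $F_X$ onto a free pro-$p$ group of rank $m$ and sends $w$ to $1$. Since $U\cap S=0$, the images of $a_1,\dots,a_m$ form a basis of that group. The images of the $x_i$ give a solution.

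\smallskip
{\em Step 4. If $p^n=2$, then $j=1$ with probability $1/(2^{2m-1}-1)$.} Condition on the coset of $w$ modulo $\lambda_3(F_X,2)$. By (\ref{eq:normal}), in some basis this coset contains $e_1^2\prod[e_{2i-1},e_{2i}]$. The form $\beta=\beta_w$, and $d_\chi(w)$ modulo $4$, are constant on the coset. So by (\ref{eq:isometry}), $\chi_w(e_2)\equiv-1$ and $\chi_w(e_i)\equiv1\pmod4$ for $i\ne2$.

Fix $w$ in the coset. For $\alpha\in(4\Z_2)^{2m}$ with $\alpha_2=0$, put $w_\alpha=w\prod e_i^{\alpha_i}$, and let $T(\alpha)$ be the vector of its character. If $\chi(e_i)\equiv1\pmod 4$ and $\epsilon\in\Z_2$, then $\chi(e_i^\epsilon)\equiv1$ and $d_\chi(e_i^\epsilon)\equiv\epsilon\,d_\chi(e_i)$ modulo $2\epsilon$. For $\alpha\ne\alpha'$ let $2^l$ be the largest power of $2$ dividing both $\alpha-\alpha'$ and $T(\alpha)-T(\alpha')$. The last remark and (\ref{eq:isometry}) give
$$
(T(\alpha)-T(\alpha'))\beta\equiv\alpha'-\alpha\pmod{2^{l+1}}.
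$$
So neither difference is divisible by $2^{l+1}$, while the second coordinate of this congruence reads $T_1(\alpha)\equiv T_1(\alpha')$. Thus $\alpha\mapsto(T_2,\dots,T_{2m})$ is an isometry from $(4\Z_2)^{2m-1}$ into a coset of that group, and therefore a measure-preserving bijection. Averaging over $w$, we find that the numbers
$$\chi_w(e_2)+1,\quad\chi_w(e_3)-1,\quad\dots,\quad\chi_w(e_{2m})-1$$
are independent and uniform in $4\Z_2$.

Modulo commutators $w=e_1^2u^4$ for some $u$. As $1+4\Z_2$ is torsion-free, $\chi_w(e_1)=\chi_w(u)^{-2}$. So $\chi_w(e_1)$ is not needed to generate the image. Hence $j=1$ exactly when all $\chi_w(e_i)$, $i\geq3$, lie in the group generated by $\chi_w(e_2)^2$. This means that the first of the $2m-1$ numbers above has smaller valuation than all the others, which has the stated probability.

\smallskip
{\em Step 5. Counting.} The group $\operatorname{Aut}F_X$ maps onto $GL(V)$. So, given $j$, we may compute the probability of (\ref{eq:transversal}) with $C\le C^\perp$ fixed and $S$ a uniformly random subspace of dimension $m$. Choosing first $S\cap C^\perp$ and then $S$, we get, in terms of Gaussian binomial coefficients,
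$$
p^{j(m-j)+jm}\binom{2m-2j}{m-j}_p\Big/\binom{2m}m_p=\prod_{i=m-j+1}^{m}\ell_i,\qquad
\ell_i=\frac{1-p^{-i}}{(1+p^{-i})(1-p^{1-2i})}.
$$
If $b$ is the probability that $j=1$, it follows that
$$
\theta(F,p^n)=(1+p^{-m})\prod_{i=1}^m(1-p^{1-2i})\cdot\ell_m\bigl(b+(1-b)\ell_{m-1}\bigr)=\vartheta_p\bigl(b+(1-b)\ell_{m-1}\bigr).
$$
The last factor is $1$ for $p^n>2$ and $\eta$ for $p^n=2$. Finally, $\vartheta_p>\frac34\cdot\frac25$, and $\ell_i\ge\frac23$ when $p=2$.
\end{proof}

\subsection{Bounds independent of the class}

\begin{theorem}\label{th:many}
Let $G$ be a nilpotent group generated by $d\ge2$ elements, and let $k\ge d$.
\begin{enumerate}
\item[1)] We have
$$\rho(G,k)\ge\frac1{\zeta(k)}\prod_p\Bigl(1+\frac1{5(p^{k+d}-1)}\Bigr)$$
and $\rho(G\ab,k)-\rho(G,k)\le2^{\,3-k-\binom{k-d+1}2}$.
\item[2)] Define $\vartheta_p$ and $\eta$ with $m=d$. Put $\epsilon_2=\eta+(1-\eta)4^{-d}$, and $\epsilon_p=1$ for odd $p$. Then
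$$
\rho(G,d)\ge\lim_{c\to\infty}\rho(N_{d,c},d)=\frac1{\zeta(d)}\prod_p\Bigl(1+\frac{\epsilon_p\vartheta_p}{p^{2d}-1}\Bigr).
$$
\item[3)] If $G$ is non-abelian and $p$ is the least prime for which $\widehat G_p$ is non-abelian, then $\rho(G\ab,k)-\rho(G,k)=p^{-k^2/2+O(k)}$ as $k\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $m=d$. Each $P=\widehat G_p$ is a quotient of $F$, so $\sigma(P)\ge\sigma(F)$ and $\theta(P,p^n)\ge\theta(F,p^n)$. Also $\sigma(F/F_{c+1})$ decreases to $\sigma(F)$. Formula (\ref{eq:local}) and Propositions~\ref{pr:more} and~\ref{pr:critical} now give 2) and the first inequality in 1). They also give
$$0\le\sigma(P\ab)-\sigma(P)\le4p^{-k-\binom{k-d+1}2}.$$
The difference of the two Euler products is at most the sum of these local differences. Since $\sum_pp^{-2}<1/2$, this proves the rest of 1). Omitting the primes with abelian $P$ gives the upper bound in 3).

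For $p$ as in 3), $P$ has a finite quotient $Q$ with $|Q_2|=p$. Let $p^n$ be the exponent of $Q$. On $Q$ the equation $x_1^{p^n}v$ induces the function $\prod[x_i,x_j]^{c_{ij}}\prod[x_i,a_j]^{b_{ij}}z$, with independent uniform $c_{ij},b_{ij}\in\F_p$ and $z\in Q_2$. This is a non-trivial constant with probability at least $\frac12p^{-\binom k2-kd}$. The term $\gamma=p^n$ of (\ref{eq:density}) gives the lower bound.
\end{proof}

\section{Equations in free nilpotent groups}\label{sec:free}

It remains to treat $k<m$. By (\ref{eq:moment}), the probability of satisfiability is governed by the number of solutions that a satisfiable equation has. The prime $2$ turns out to dominate, and for it we determine this number up to a bounded factor. All implied constants in this section depend only on $k$, and $s$, $\Delta_n(j)$ are as in (\ref{eq:E}).

\subsection{The linearized equation}

In this subsection $p=2$ and $k<m$.

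\begin{lemma}\label{le:kernel}
Let $K$ be a field containing $\F_2$, let $y_1,\dots,y_j$ be independent linear forms in $A_1,\dots,A_m$ over $K$, and let $\kappa_i\in K$. Put $\delta(\tau)=\sum_{i\le j}(\kappa_i\pi\tau_i+[\tau_i,y_i])$ for $\tau_i\in K\otimes\CA$.
\begin{enumerate}
\item[1)] If $\delta(\tau)=0$, then all $\tau_i$ lie in $K[\pi]\langle y_1,\dots,y_j\rangle$.
\item[2)] If $K=\F_2$ and $n\ge2$, the kernel of $\delta$ on $L_n^j$ has dimension between $\Delta_n(j)$ and $\Delta_n(j)+h_2(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y_i=A_i$. The map $\delta$ respects the splitting of monomials into those that contain a letter $A_l$ with $l>j$ and those that do not. Suppose it has a non-zero kernel element made of monomials of the first kind. Dividing by a power of $\pi$ and putting $\pi=0$, we get such a non-zero tuple with $\sum\tau_iA_i=\sum A_i\tau_i$. Let $a$ be the largest length of a prefix in $A_1,\dots,A_j$ of a monomial of some $\tau_i$. The right side contains a monomial with such a prefix of length $a+1$, and the left side does not. This proves 1).

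By 1) and the retraction of $F$ onto $\langle a_1,\dots,a_j\rangle$, we may replace $F$ by this subgroup in 2). Then $L_{n+1}=\pi L_n+\delta(L_n^j)$, and by induction $L_{n+1}=\pi^{n-1}L_2+\delta(L_n^j)$. So the cokernel has dimension at most $h_2(j)$.
\end{proof}

\begin{lemma}\label{le:many}
If $w$ is singular and $\nu_c(w)>0$, then
$$\log_2\nu_c(w)\ge\Delta_{c-1}(k)+\Delta_{c-2}(s)-O(1).$$
\end{lemma}

\begin{proof}
We may assume that $c$ is large in terms of $k$. Let $w(g)\in\lambda_{c+1}$. If the $y_i$ are dependent, Lemma~\ref{le:dependent} suffices, because the required bound is $O(k^c)$ and $h_{c-2}(m)\ge h_{c-2}(k+1)$. Otherwise we change the basis of $F$ so that $y_i=A_i$.

Put $n=c-2$. For $\bar t\in\ker\delta_n$ the element $\sum t_i\cdot D_i$ lies in $\lambda_{n+2}$. Its class $\partial(\bar t)$ in $L_{n+2}/\operatorname{im}\delta_{n+1}$ is independent of the lift $t$ and linear in $\bar t$. By (\ref{eq:linear}),
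$$\nu_c(w)\ge|\ker\delta_{n+1}|\cdot|\ker\partial|.$$
In view of Lemma~\ref{le:kernel}, it remains to show that $\dim\ker\partial\ge\Delta_n(s)-O(1)$. Since $\Delta_n(1)=0$, we may assume $s\ge2$. Then $m\le2k$.

Let $\CM\le\CA$ be the smallest subspace containing $L_2$ that is stable under multiplication by $\pi$ and under $\operatorname{ad}A_1,\dots,\operatorname{ad}A_k$. As in the preceding proof, its component of degree $n+2$ lies in $\pi^nL_2+\operatorname{im}\delta_{n+1}$. So this component has dimension $O(1)$ modulo $\operatorname{im}\delta_{n+1}$.

Let $H=\langle a_1,\dots,a_k\rangle$. Then $\CM$ contains the spaces $L_j(H)$ for $j\ge2$. The space $L_2(H)$ is spanned by brackets and by the elements $\pi A_i+A_i^2$, and $\operatorname{ad}(A_i^2)=(\operatorname{ad}A_i)^2$ in characteristic $2$. So for $\tau\in L_n(H)$ the operator $\operatorname{ad}\tau$ is a polynomial over $\F_2[\pi]$, without constant term, in $\operatorname{ad}A_1,\dots,\operatorname{ad}A_k$. Hence $[\tau,L_1+L_2]\subseteq\CM$. It follows that $\CM$ contains $\pi^2\tau$, all $\pi[\tau,A_l]$, and all $[[\tau,A_l],A_{l'}]$ with $\min(l,l')\le k$. It also contains
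\begin{gather*}
[[\tau,A_l],A_l]=[\tau,\pi A_l+A_l^2]+\pi[\tau,A_l],\\
[[\tau,A_l],A_{l'}]-[[\tau,A_{l'}],A_l]=[\tau,[A_l,A_{l'}]].
\end{gather*}

By Lemma~\ref{le:kernel} we can lift $\bar t\in\ker\delta_n$ to $H$. Modulo $\fm^3$, $D_i$ is the sum of $2\kappa_i+A_i$ and a term of degree two. The first summands contribute an element of $L_{n+2}(H)$ to $\partial(\bar t)$. So there are constants $q_i^{ll'}\in\F_2$ with
$$
\partial(\bar t)\equiv\sum_{k<l<l'\le m}\Bigl[\Bigl[\sum_iq_i^{ll'}\bar t_i,A_l\Bigr],A_{l'}\Bigr]\pmod\CM.
$$
The $\binom{m-k}2$ linear forms $q^{ll'}$ vanish on a subspace $W\le\F_2^k$ of dimension $s$. Lemma~\ref{le:kernel}, applied in a basis of $W$, shows that $\ker\delta_n\cap(W\otimes L_n)$ has dimension at least $\Delta_n(s)$. On this space $\partial$ has rank $O(1)$.
\end{proof}

The next lemma provides derivatives for which this bound is sharp.

\begin{lemma}\label{le:few}
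There are $D_1^*,\dots,D_k^*\in R$, with $D_1^*\equiv2+A_1$ and $D_i^*\equiv A_i$ $(i>1)$ modulo $\fm^2$, such that the following holds for $n\ge4$ and $t_1,\dots,t_k\in\lambda_n$.
\begin{enumerate}
\item[1)] If $\sum t_i\cdot D_i^*$ vanishes modulo $\lambda_{n+3}$, then $\bar t_i=0$ for $i>s$.
\item[2)] If it vanishes modulo $\lambda_{n+4}$, then $\bar t_i=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the letters $A_l$ with $l>k$ {\em outer}, and put $Z=A_{k+1}$. Let $R_0\le R$ be the completed group algebra of $H=\langle a_1,\dots,a_k\rangle$. Let $\varepsilon\colon R_0\to\Z_2$ be the augmentation, and $\chi\colon R_0\to\Z_2$ the homomorphism with $\chi(a_1)=-1$ and $\chi(a_i)=1$ for $i>1$. For $s<i\le k$ choose distinct pairs $k<l_i<l_i'\le m$. Choose a $k\times k$ matrix $M$ of zeros and ones whose characteristic polynomial is irreducible over $\F_2$. Put
$$
D_i^*=a_i-\chi(a_i)+A_{l_i}A_{l_i'}+\sum_{j=1}^kM_{ij}ZA_jZ,
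$$
omitting the term $A_{l_i}A_{l_i'}$ for $i\le s$. The corresponding map $\delta$ has $y_i=A_i$ and $\kappa=(1,0,\dots,0)$.

Suppose that $\sum t_i\cdot D_i^*$ vanishes modulo $\lambda_{n+b+2}$, where $b\in\{1,2\}$. Then $\delta(\bar t)=0$, so the $\bar t_i$ contain no outer letters. Let $F$ act on $R$ by $T\cdot g=g^{-1}Tg$, and put $T_i=t_i-1$. As $2n\ge n+b+2$, we have $\sum T_i\cdot D_i^*\in\fm^{n+b+2}$. Let $T^{(j)}$ denote the component of $T$ of degree $j$ in the outer letters. The powers of $\fm$ are homogeneous for this grading, and $T\cdot A_l=a_l^{-1}[T,A_l]$. Taking the component of degree two, we find that $\fm^{n+b+2}$ contains
\begin{equation}\label{eq:degree2}
\sum_iT_i^{(2)}\cdot(a_i-\chi(a_i))+\sum_{i>s}\bigl[[T_i^{(0)},A_{l_i}],A_{l_i'}\bigr]+\sum_{i,j}M_{ij}\bigl[[T_i^{(0)},Z]\cdot A_j,Z\bigr].
\end{equation}
The element $1+T_i^{(0)}$ is the image of $t_i$ under the retraction onto $H$. So $\varepsilon(T_i^{(0)})=\chi(T_i^{(0)})=0$, and the class of $T_i^{(0)}$ in $\fm^n/\fm^{n+1}$ is $\bar t_i$.

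For an ordered pair $(Y,Y')$ of outer letters define a continuous linear map $\psi$ on the component of degree two by
$$\psi(uYvY'u')=\varepsilon(u)\chi(u')\,v\qquad(u,v,u'\in R_0),$$
and by $\psi=0$ on monomials with any other ordered pair of outer letters. It sends elements of $\fm^{n+b+2}$ into $\fm^{n+b}$. Since $\psi(T\cdot g)=\chi(g)\psi(T)$ for $g\in H$, it kills the first sum in (\ref{eq:degree2}).

For the pair $(A_{l_i},A_{l_i'})$ the value of $\psi$ on (\ref{eq:degree2}) is $-T_i^{(0)}$. This proves 1).

Now let $b=2$ and take the pair $(Z,Z)$. If $T\in R_0$, $\varepsilon(T)=\chi(T)=0$ and $g\in H$, expanding the brackets gives
$$\psi\bigl(\bigl[[T,Z]\cdot g,Z\bigr]\bigr)=-Tg-\chi(g)g^{-1}T.$$
The class of $\chi(a_j)a_j^{-1}-1$ in $\fm/\fm^2$ is $\kappa_j\pi+A_j$. So in degree $n+1$ we obtain $\sum_{i,j}M_{ij}(\kappa_j\pi\bar t_i+[\bar t_i,A_j])=0$. Viewing $\bar t$ as a row, we now have
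$$\delta(\bar t)=\delta(\bar tM)=0.$$

Over the splitting field $K$ choose row eigenvectors $\xi_1,\dots,\xi_k$ of $M$. Their eigenvalues $\mu_j$ are distinct. Their first coordinates $\xi_{j1}$ are non-zero, because the eigenlines are Galois conjugate and span $K^k$. Write $\bar t=\sum\tau_j\xi_j$ and $Y_j=\sum_i\xi_{ji}A_i$. For each $l$,
$$
0=\delta(\bar tM-\mu_l\bar t)=\sum_{j\ne l}(\mu_j-\mu_l)\bigl(\xi_{j1}\pi\tau_j+[\tau_j,Y_j]\bigr).
$$
By Lemma~\ref{le:kernel}, $\tau_j$ does not involve $Y_l$ for $l\ne j$. So $\tau_j\in K[\pi,Y_j]$, and $0=\delta(\bar t)=\pi\sum\xi_{j1}\tau_j$. No $\tau_j$ contains the monomial $\pi^n$, since the $T_i$ have zero constant term. Hence all $\tau_j$ vanish, which proves 2).
\end{proof}

\subsection{Satisfiability of random equations}

\begin{theorem}\label{th:free}
Let $m,c,k\ge2$.
\begin{enumerate}
\item[1)] If $k\ge m$, then $\frac15\,2^{-k-m}\le\zeta(k)\rho(N_{m,c},k)-1\le2^{1-k-m}$.
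\item[2)] There is $C_k>0$, depending only on $k$, such that for $k<m$
$$C_k^{-1}\,2^{-E^*}\le\zeta(k)\rho(N_{m,c},k)-1\le C_k\,2^{-E^*},$$
where $E^*$ is defined in (\ref{eq:E}).
\end{enumerate}
In particular, $\lim_{c\to\infty}\rho(N_{m,c},k)=1/\zeta(k)$ if and only if $k<m$.
\end{theorem}

\begin{proof}
Part 1) follows from Theorem~\ref{th:many}, Corollary~\ref{co:bounds} and the inequality $\zeta(n)-1\le2^{1-n}$ for $n\ge4$.

Let $k<m$, and let $\mu_p$ be the measure of the set of singular equations satisfiable in $F/F_{c+1}$. Then
$$\zeta(k)\rho(N_{m,c},k)=\prod_p\Bigl(1+\frac{\mu_p}{1-p^{-k}}\Bigr)\le\zeta(2),$$
so the quantity in 2) is within absolute constant factors of $\sum_p\mu_p$. Since $F_{c+1}\le\lambda_{c+1}$, formula (\ref{eq:moment}) gives $\mu_p\le p^{-k}\min(1,p^{-E})$.

We have $E^*=E+O(k^c)$ and $\frac{m-k}{m-1}\ge\frac1k$. By (\ref{eq:Witt}), once $c$ is large in terms of $k$ we have $E\ge0$ and $E^*\le\frac32E$, and so $\sum_{p>2}\mu_p\le3^{-E}\le2^{-E^*}$. For the remaining $c$ we have $E^*=E+O(1)$ and $\sum_{p>2}\mu_p\le2^{-E}$. Next, $\mu_2=O(2^{-E^*})$ by (\ref{eq:moment}) and Lemma~\ref{le:many}. This proves the upper bound.

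It remains to bound $\mu_2$ from below. Put $m_0=\min(m,2k)$. Replacing $m$ by $m_0$ does not change $s$. Let $\phi$ be the retraction of $F$, and of $R$, that kills $a_l$ for $l>m_0$. Take $D_i^*$ from Lemma~\ref{le:few} for rank $m_0$, and put
$$
\Omega_w=\{g\mid w(g)\in\lambda_{c+1},\ \ \phi(D_i(w,g))\equiv D_i^*\!\!\pmod{\fm^4}\ \text{ for all }i\}.
$$
If $\Omega_w\ne\emptyset$, then $\exp(w)=2$, and $w$ is satisfiable in $F/F_{c+1}$ by Lemma~\ref{le:finite}. For fixed $g$ the congruences are independent of $w(g)$, and their probability is at least some $\epsilon>0$ depending only on $k$. So the mean Haar measure of $\Omega_w$ is at least $\epsilon/|F:\lambda_{c+1}|$.

We claim that $\Omega_w$ meets $O(2^{E^*-E})$ classes modulo $\lambda_c$. Fix $g\in\Omega_w$ and $1\le n<c$. We count the possible $\bar t\in L_n^k$ for tuples $t$ in $\lambda_n$ with $gt\in\Omega_w$. Note that $\phi(y_i)=A_i$, so the $y_i$ are independent.

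{\em Case 1: $n=1$.} Let $\Theta$ be the matrix with rows $\bar t_i$. In the notation of (\ref{eq:Gram}), $\beta_{w(g)}=0$ and $0=\beta_{w(gt)}=\Theta^TB\Theta+\Theta^TY-Y^T\Theta$. So the columns of $\left(\begin{smallmatrix}\Theta\\Y\end{smallmatrix}\right)$ span a totally isotropic subspace for the non-degenerate form $\left(\begin{smallmatrix}B&I\\-I&0\end{smallmatrix}\right)$ on $\F_2^{2k}$. This subspace has dimension at most $k$. Hence each $\bar t_i$ lies in the span of $y_1,\dots,y_k$, which leaves at most $2^{k^2}$ possibilities.

{\em Case 2: $n\ge2$, and $n\le3$ or $n=c-1$.} Here $\bar t\in\ker\delta_n$. By Lemma~\ref{le:kernel} there are $O(2^{\Delta_n(k)})$ possibilities, which is $O(1)$ for $n\le3$.

{\em Case 3: $4\le n\le c-2$.} Again $\bar t\in\ker\delta_n$, so the $\bar t_i$ lie in $\F_2[\pi]\langle y_1,\dots,y_k\rangle$, where $\phi$ is injective. Apply $\phi$ to (\ref{eq:linear}) and use Lemma~\ref{le:few}. If $n\le c-3$, we get $\bar t=0$. If $n=c-2$, we get $\bar t_i=0$ for $i>s$, and Lemma~\ref{le:kernel} leaves $O(2^{\Delta_{c-2}(s)})$ possibilities.

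Multiplying over $n$ proves the claim. Thus every $\Omega_w$ has measure at most $C\,2^{E^*-E}|F:\lambda_c|^{-k}$, with $C$ depending only on $k$. Comparing this with the mean, we obtain
$$
\mu_2\ge\frac{\epsilon}{C}\,2^{E-E^*}\frac{|F:\lambda_c|^k}{|F:\lambda_{c+1}|}=\frac{\epsilon}{C}\,2^{-E^*}.
$$
This proves 2). The last statement follows from 1), 2) and (\ref{eq:Witt}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} Y. Antol\'in, L. Ciobanu, N. Viles, {\em On the asymptotics of visible elements and homogeneous equations in surface groups}, Groups Geom. Dyn. 6 (2012), 619--638.

\bibitem{Den} J. Denef, {\em The rationality of the Poincar\'e series associated to the $p$-adic points on a variety}, Invent. Math. 77 (1984), 1--23.

\bibitem{dS} M. du Sautoy, {\em A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. 126 (2001), 269--288.

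\bibitem{Efr} I. Efrat, {\em The cohomology of canonical quotients of free groups and Lyndon words}, Doc. Math. 22 (2017), 973--997.

\bibitem{FM} B. Farb, D. Margalit, {\em A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GMR} R. Gilman, A. Myasnikov, V. Roman'kov, {\em Random equations in nilpotent groups}, J. Algebra 352 (2012), 192--214; arXiv:1105.2234.

\bibitem{GMR2} R. Gilman, A. Myasnikov, V. Roman'kov, {\em Random equations in free groups}, Groups Complex. Cryptol. 3 (2011), 257--284.

\bibitem{Hall} P. Hall, {\em The Edmonton notes on nilpotent groups}, Queen Mary College Math. Notes, London, 1969.

\bibitem{Koch} H. Koch, {\em \"Uber die Faktorgruppen einer absteigenden Zentralreihe}, Math. Nachr. 22 (1960), 159--161.

\bibitem{Lab} J. Labute, {\em Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

\bibitem{Laz} M. Lazard, {\em Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 101--190.

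\bibitem{Men} A. Menshov, {\em On systems of equations in free abelian groups}, arXiv:1401.7092.

\bibitem{Pan} P. Pansu, {\em Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

\bibitem{PS} B. Poonen, M. Stoll, {\em A local-global principle for densities}, Topics in number theory, Kluwer, 1999, 241--244.

\bibitem{Rep} N. N. Repin, {\em The solvability problem for equations in one unknown in nilpotent groups}, Math. USSR-Izv. 25 (1985), 601--618.

\bibitem{Rom} V. A. Roman'kov, {\em Solvability of independent systems of equations in finitely generated nilpotent groups}, Mat. Zametki 110 (2021), no. 4, 569--575.

\bibitem{Shm} A. L. Shmelkin, {\em On complete nilpotent groups}, Algebra i Logika 6 (1967), no. 2, 111--114.

\bibitem{Sonn} J. Sonn, {\em Epimorphisms of Demushkin groups}, Israel J. Math. 17 (1974), 176--190.

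\bibitem{Win} K. Wingberg, {\em Demu\v{s}kin groups with operators}, arXiv:math/0111333.

\end{thebibliography}

\end{document}
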